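\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\refitem}{\par\smallskip\noindent}

\title{A multiplier proof of mode decoupling\\ for the elastic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Brytik, de Hoop, Smith and Uhlmann that,
in isotropic elasticity with $C^{1,1}$ Lam\'e parameters, conversion between $P$
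and $S$ waves gains one derivative on $L^2$ data. A first order differential
multiplier shows that the coupling term is a time derivative, up to bounded errors.
The proof uses only integration by parts, elliptic regularity and the spectral
theorem, and it allows the parameter $\lambda$ to be merely Lipschitz.
\end{abstract}

\section{Introduction}

The displacement $w=(w_1,\ldots,w_n)$ of an isotropic elastic medium filling $\R^n$
obeys
\begin{equation}\label{cauchy}
\partial_t^2w=Aw\,,\qquad w|_{t=0}=f\,,\qquad \partial_tw|_{t=0}=g\,,
\end{equation}
where, with summation over repeated indices,
\begin{equation}\label{Adef}
(Aw)_i=\partial_k\bigl(\mu\,(\partial_kw_i+\partial_iw_k)\bigr)
+\partial_i\bigl(\lambda\,\partial_kw_k\bigr)\,.
\end{equation}
We work on a time interval $I=[-t_0,t_0]$ of arbitrary finite length.

Our standing hypotheses are that $\mu$, $\nabla\mu$ and $\lambda$ are real, bounded
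and Lipschitz on $\R^n$, and that for some $c>0$
\begin{equation}\label{hyp}
\mu\ge c\,,\qquad 2\mu+\lambda\ge c\,,\qquad |\mu+\lambda|\ge c\,.
\end{equation}
Thus the wave speeds $\sqrt{2\mu+\lambda}$ and $\sqrt\mu$ are positive and
distinct. The last inequality is used only to obtain a bounded Lipschitz vector
field $V$ satisfying
\begin{equation}\label{Vdef}
(\mu+\lambda)\,V=\nabla\mu\,.
\end{equation}

Let $\Pi_P$ be the Fourier multiplier with symbol $\xi\otimes\xi/|\xi|^2$, and let
$\Pi_S=1-\Pi_P$. Their ranges consist of the curl free fields, or $P$ modes, and
the divergence free fields, or $S$ modes. We write $A_{PS}=\Pi_PA\,\Pi_S$, and
likewise for the other blocks of $A$ and of other operators. Then
$$
A=A_0+B\,,\qquad A_0=A_{PP}+A_{SS}\,,\qquad B=A_{PS}+A_{SP}\,.
$$

Brytik, de Hoop, Smith and Uhlmann (2011) proved, for $\mu,\lambda\in C^{1,1}$,
that dropping the coupling term $B$ from \eqref{cauchy} changes the solution by
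an operator that gains one derivative on $L^2\oplus H^{-1}$. In particular, if
$w(t)=\bc(t)f+\bs(t)g$, then $\bc_{PS}(t)$ maps $L^2$ to $H^1$, and $\bs_{PS}(t)$
maps $H^{-1}$ to $H^1$. (The nondegeneracy conditions are implicit in their paper,
which uses hyperbolicity and the Lipschitz regularity of $V$.) We give a new proof
of their full result, stated below as Theorem \ref{main} and Corollary \ref{blocks}.

For smooth coefficients, decoupling goes back to the pseudodifferential
diagonalization of Taylor (1975). Stefanov, Uhlmann and Vasy (2021) give a detailed
account for elasticity. The proof of Brytik et al., the only one we know for
$C^{1,1}$ coefficients, carries out one step of this diagonalization. It conjugates
$A$ by $1+K$, with $K$ a nonlocal operator of order $-1$. The compositions of $K$
with $A_{PP}$ and $A_{SS}$ are controlled by the commutator theorem of Calder\'on
(1965) and by a cancellation among the third derivatives of $\mu$. The conjugated
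system is then solved by iteration, starting from the parametrix of Smith (1998).

We do not diagonalize $A$. By duality, the theorem amounts to a bound for
$\int\ip{Bu}{v}\,dt$, where $u$ and $v$ are waves controlled only in $L^2$.
We obtain this bound from the differential operator
\begin{equation}\label{Mdef}
(Mu)_i=\mu\,V_k\,\partial_iu_k+(2\mu+\lambda)\,V_i\,\dv u\,.
\end{equation}
Up to lower order terms, $\ip{Bu}{u}$ equals $-4\ip{Mu}{u}$, and $Au\cdot Mu$
is a divergence. These two facts make $\ip{Bu}{u}$ essentially a time derivative
along a wave. No singular integral is commuted with a rough coefficient, and
$\lambda$ is differentiated only once.

The technique is the multiplier method of Rellich (1940) and Morawetz (1975).
When $\mu$, $\lambda$ and $V$ are taken to be arbitrary constants, \eqref{Mdef} is a
generalized symmetry of elastostatics found by Olver (1984), and \eqref{rellich}
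below is the associated conservation law. See also Bozhkov and Olver (2011,
Section 5). Correcting a quadratic quantity instead of transforming the
unknown is in the spirit of the modified energy method of Hunter, Ifrim, Tataru and
Wong (2015). The field $V$ is the one that occurs in the operator $K$ of Brytik et al.
What appears to be new is that Olver's multiplier, taken along this field,
reproduces the $P\leftrightarrow S$ coupling and can take the place of the conjugation.

\bigskip

\noindent{\bf\Large Notation.}

\medskip

We write $H^s$ for the Sobolev space of vector fields on $\R^n$, with norm
$\|\cdot\|_s$, and $\ip{\cdot}{\cdot}$ for the pairing of $H^s$ with $H^{-s}$.
Fields are taken to be real, since complex data can be split into real and
imaginary parts. A prime denotes a time derivative. Constants $C$ depend only
on $n$, $t_0$ and the bounds in the standing hypotheses. For a field $u$ we abbreviate
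$$
\theta=\dv u\,,\qquad \omega_{ji}=\partial_ju_i-\partial_iu_j\,,
$$
and we put $\nu=2\mu+\lambda$, so that \eqref{Vdef} reads $(\nu-\mu)V=\nabla\mu$.

\section{The Multiplier}

This section contains the two estimates on which the proof rests. We first isolate
the coupling term. The product rule applied to \eqref{Adef} gives $A=L+N$, where
\begin{equation}\label{LN}
(Lu)_i=\partial_i(\nu\,\theta)+\partial_j(\mu\,\omega_{ji})\,,\qquad
(Nu)_i=2(\partial_k\mu)\,\partial_iu_k-2(\partial_i\mu)\,\theta\,.
\end{equation}
Both $A$ and $L$ are symmetric, hence so is $N$. By \eqref{hyp} and Plancherel's theorem,
\begin{equation}\label{coercive}
-\ip{Lu}{u}=\int\nu\,\theta^2+\tfrac12\,\mu\,\omega_{ji}\,\omega_{ji}\;dx
\;\ge\; c\,\|\nabla u\|_0^2\,.
\end{equation}
The first term of $L$ is a gradient and vanishes on $S$ modes. The second is
divergence free and vanishes on $P$ modes. Thus $L_{PS}=L_{SP}=0$, and
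$B=N_{PS}+N_{SP}$. In particular $B$ is symmetric and maps $H^1$ to $L^2$,
so by duality
\begin{equation}\label{Bmap}
\|Bu\|_{-1}\le C\,\|u\|_0\,.
\end{equation}

\begin{lemma}\label{multiplier}
The operator $M$ of \eqref{Mdef} is bounded from $H^1$ to $L^2$, and for $u\in H^2$
\begin{align}
\bigl|\ip{Bu}{u}+4\ip{Mu}{u}\bigr|&\le C\,\|u\|_0^2\,,\label{M1}\\
\bigl|\ip{Au}{Mu}\bigr|&\le C\,\|u\|_1^2\,.\label{M2}
\end{align}
\end{lemma}

\pf Boundedness is clear. To prove \eqref{M1}, let $\equiv$ denote equality up to
an error bounded by $C\|u\|_0^2$. If $X$ is either of the Lipschitz fields
$\nabla\mu$ and $\mu V$, integration by parts gives
\begin{equation}\label{parts}
\int X_k\,u_i\,\partial_iu_k\,dx\equiv-\int(X\cdot u)\,\theta\,dx\,.
\end{equation}
Set $Q(u)=\int(\nabla\mu\cdot u)\,\theta\,dx$. Then \eqref{parts} yields
$$
\ip{Nu}{u}\equiv-4\,Q(u)\,,\qquad
\ip{Mu}{u}\equiv\int(\nu-\mu)(V\cdot u)\,\theta\,dx=Q(u)\,.
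$$
If $u$ is an $S$ mode, then $Q(u)=0$. If $u$ is a $P$ mode, then
$u_i\partial_iu_k=\frac12\partial_k|u|^2$, so by \eqref{parts} we have
$Q(u)\equiv\frac12\int(\Delta\mu)\,|u|^2\,dx\equiv0$. For general $u$ it follows that
$$
\ip{Bu}{u}=\ip{Nu}{u}-\ip{N\Pi_Pu}{\Pi_Pu}-\ip{N\Pi_Su}{\Pi_Su}
\equiv-4\,Q(u)\equiv-4\ip{Mu}{u}\,.
$$

For \eqref{M2} we may assume by density that $u\in C_c^\infty$. Up to terms bounded
pointwise by $C|\nabla u|$, the field $Au$ equals
$$
q_i=\nu\,\partial_i\theta+\mu\,\partial_j\omega_{ji}
=\mu\,\Delta u_i+(\nu-\mu)\,\partial_i\theta\,,
$$
so it suffices to bound $\int q\cdot Mu\,dx$. Multiply the first expression for $q$
by the first term of $Mu$, and the second expression by the second term. Since
$\omega_{ji}\,\partial_j\partial_iu_k=0$ by antisymmetry, we get
\begin{align*}
q_i\,\mu V_k\,\partial_iu_k
&=\mu\nu\,V_k\,(\partial_i\theta)\,\partial_iu_k
+\mu^2\,V_k\,\partial_j(\omega_{ji}\,\partial_iu_k)\,,\\
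q_k\,\nu V_k\,\theta
&=\mu\nu\,V_k\,\theta\,\Delta u_k+\tfrac12\,\nu(\nu-\mu)\,V_k\,\partial_k(\theta^2)\,.
\end{align*}
The sum of these lines is
\begin{equation}\label{rellich}
q\cdot Mu=\mu\nu\,V_k\,\partial_i(\theta\,\partial_iu_k)
+\mu^2\,V_k\,\partial_j(\omega_{ji}\,\partial_iu_k)
+\tfrac12\,\nu(\nu-\mu)\,V_k\,\partial_k(\theta^2)\,.
\end{equation}
Each term is a Lipschitz function times a derivative of a quadratic expression in
$\nabla u$. One integration by parts gives \eqref{M2}. \epf

\section{The Propagators and Decoupling of Modes}

We begin with the standard existence theory, which defines the operators to be
compared. Since the coefficients are Lipschitz, $A$ and $A_0$ map $H^2$ to $L^2$.
By symmetry and interpolation they map $H^s$ to $H^{s-2}$ for $0\le s\le2$. Let
$$
X^s=C(I,H^s)\cap C^1(I,H^{s-1})\cap C^2(I,H^{s-2})\,.
$$

\begin{theorem}\label{exist}
Let $E$ be $A$ or $A_0$, and let $0\le s\le2$. For large $\kappa$, the operator
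$\kappa-E$ is an isomorphism from $H^s$ to $H^{s-2}$. For
$(f,g)\in H^s\oplus H^{s-1}$, the problem $u''=Eu$, $u(0)=f$, $u'(0)=g$ has a unique
solution in $X^s$, and its norm is at most $C(\|f\|_s+\|g\|_{s-1})$.
\end{theorem}

\pf The difference $E-L$ maps $H^1$ to $L^2$. By \eqref{coercive}, both $\kappa-L$
and $\kappa-E$ are therefore coercive on $H^1$ for large $\kappa$, and so are
isomorphisms from $H^1$ to $H^{-1}$. Suppose that $u\in H^1$ and $(\kappa-E)u\in L^2$.
Then $F=(\kappa-L)u\in L^2$, and for a difference quotient $D_h$,
$$
(\kappa-L)D_hu=D_hF+[D_h,L]u\,.
$$
The right side is bounded in $H^{-1}$ uniformly in $h$, because $\mu$ and $\nu$ are
Lipschitz. Hence $u\in H^2$, and $\kappa-E$ is an isomorphism from $H^2$ to $L^2$.
It follows that $E$ is self-adjoint with domain $H^2$. By interpolation and duality,
$\|(\kappa-E)^{s/2}u\|_0$ is equivalent to $\|u\|_s$ for $|s|\le2$, which gives the
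first assertion.

Using the spectral theorem, set
$$
u(t)=\cos\bigl(t\sqrt{-E}\,\bigr)f+\frac{\sin\bigl(t\sqrt{-E}\,\bigr)}{\sqrt{-E}}\,g\,.
$$
These two functions of $E$ are entire. For $t\in I$, $j\le2$ and $\zeta$ in the
spectrum of $E$, their $j$-th time derivatives at $\zeta$ are bounded by
$C(\kappa-\zeta)^{j/2}$ and $C(\kappa-\zeta)^{(j-1)/2}$ respectively. Dominated
convergence shows that $u$ is a solution in $X^s$ with the stated bound.
Uniqueness follows by applying the spectral projections of $E$ onto bounded intervals,
which reduce the problem to a linear ordinary differential equation with bounded
coefficient. \epf

We denote the solution by $\bc(t)f+\bs(t)g$ when $E=A$, and by $\bc_0(t)f+\bs_0(t)g$
when $E=A_0$. Since $A_0$ commutes with $\Pi_P$ and $\Pi_S$,
$$
\bc_0=\bc_P+\bc_S\,,\qquad \bs_0=\bs_P+\bs_S\,,
$$
where $\bc_P=\Pi_P\bc_0\Pi_P$ and $\bs_P=\Pi_P\bs_0\Pi_P$ are the propagators of
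$\partial_t^2-A_{PP}$ on $P$ modes, and similarly for $S$. By uniqueness, these are
the operators so denoted by Brytik et al.

The next estimate is where the derivative is gained. For $u\in X^2$ define the norm
$$
[u]=\sup_{t\in I}\,\bigl(\,\|u\|_0+\|u'\|_{-1}+\|u''-Au\|_{-1}\bigr)\,.
$$

\begin{lemma}\label{interaction}
For $u,v\in X^2$ and $t\in I$,
$$
\Bigl|\int_0^t\ip{Bu}{v}\,d\tau\Bigr|\le C\,[u]\,[v]\,.
$$
\end{lemma}

\pf Since $B$ is symmetric, polarization reduces us to the case $v=u$. By \eqref{M1}
it is then enough to show that $\bigl|\int_0^t\ip{Mu}{u}\,d\tau\bigr|\le C[u]^2$.

Fix $\kappa$ as in Theorem \ref{exist}, and let $p=(A-\kappa)^{-1}u'\in C^1(I,H^2)$.
This is an approximate time primitive of $u$, in that
$$
p'-u=(A-\kappa)^{-1}(u''-Au+\kappa u)\,.
$$
As $(A-\kappa)^{-1}$ maps $H^{-1}$ to $H^1$, we have
$\|p\|_1+\|p'-u\|_1\le C[u]$ on $I$. Using $u'=(A-\kappa)p$, we compute
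$$
\ip{Mu}{u}=\frac{d}{d\tau}\ip{u}{Mp}-\ip{Ap}{Mp}+\kappa\ip{p}{Mp}-\ip{u}{M(p'-u)}\,.
$$
By \eqref{M2}, $|\ip{Ap}{Mp}|\le C[u]^2$. The other three pairings on the right obey
the same bound, since $M$ maps $H^1$ to $L^2$. Now integrate from $0$ to $t$. \epf

\begin{theorem}\label{main}
Let $f\in L^2$ and $g\in H^{-1}$, and put $f_P=\Pi_Pf$, $f_S=\Pi_Sf$, and likewise
for $g$. The solution of \eqref{cauchy} is
$$
w(t)=\bc_P(t)f_P+\bs_P(t)g_P+\bc_S(t)f_S+\bs_S(t)g_S+\br(t)(f,g)\,,
$$
where the operators
$$
\br(t):L^2\oplus H^{-1}\to H^1\,,\qquad \partial_t\br(t):L^2\oplus H^{-1}\to L^2
$$
are uniformly bounded and strongly continuous for $t\in I$.
\end{theorem}

\pf Let $u=\bc_0f+\bs_0g$ and $z=w-u$, so that $z(t)=\br(t)(f,g)$. Assume first
that $(f,g)\in H^2\oplus H^1$. Then $u,z\in X^2$, and
$$
u''-Au=-Bu\,,\qquad z''-Az=Bu\,,\qquad z(0)=z'(0)=0\,.
$$
By Theorem \ref{exist} with $s=0$ and by \eqref{Bmap}, we have
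$[u]\le C(\|f\|_0+\|g\|_{-1})$.

Fix $t\in I$ and $(\phi,\psi)\in H^2\oplus H^1$. Let $v\in X^2$ solve $v''=Av$ with
$v(t)=\phi$ and $v'(t)=\psi$. Theorem \ref{exist}, applied on an interval of twice
the length, gives $[v]\le C(\|\phi\|_0+\|\psi\|_{-1})$. Since $A$ is symmetric,
the time derivative of $\ip{z'}{v}-\ip{z}{v'}$ is $\ip{Bu}{v}$. Lemma
\ref{interaction} therefore yields
$$
\bigl|\ip{z'(t)}{\phi}-\ip{z(t)}{\psi}\bigr|
=\Bigl|\int_0^t\ip{Bu}{v}\,d\tau\Bigr|
\le C\bigl(\|f\|_0+\|g\|_{-1}\bigr)\bigl(\|\phi\|_0+\|\psi\|_{-1}\bigr)\,.
$$
The pairs $(\phi,\psi)$ are dense in $L^2\oplus H^{-1}$, so
$$
\sup_{t\in I}\,\bigl(\,\|z(t)\|_1+\|z'(t)\|_0\bigr)\le C\bigl(\|f\|_0+\|g\|_{-1}\bigr)\,.
$$
Hence $(f,g)\mapsto z$ extends by density to a bounded map from $L^2\oplus H^{-1}$
into $C(I,H^1)\cap C^1(I,L^2)$. The extension still equals $w-u$, because $w$ and $u$
depend continuously in $X^0$ on the data. This proves both the bounds and the strong
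continuity. \epf

\begin{corollary}\label{blocks}
The operators
\begin{align*}
\bc_{PP}(t)-\bc_P(t)\,,\quad \bc_{PS}(t)\;&:\;L^2\to H^1\,,\\
\bs_{PP}(t)-\bs_P(t)\,,\quad \bs_{PS}(t)\;&:\;H^{-1}\to H^1
\end{align*}
are bounded, and their time derivatives are bounded from the same domains into $L^2$.
All of these operators are strongly continuous in $t$. The same holds with the roles
of $P$ and $S$ reversed.
\end{corollary}

\pf The listed operators are blocks of $\bc(t)-\bc_0(t)=\br(t)(\,\cdot\,,0)$ and
$\bs(t)-\bs_0(t)=\br(t)(0,\,\cdot\,)$, and the projections are bounded on every $H^s$. \epf

We close by locating the use of regularity. Second derivatives of $\mu$ enter only
through the Lipschitz bounds on $\nabla\mu$ and $V$ in Lemma \ref{multiplier}, and
second derivatives of $\lambda$ do not enter at all. In the conjugation argument the
latter are needed to bound $(\Delta-\nabla\dv)V$, an expression that does not arise
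here. On the other hand, our proof produces neither the conjugating operator nor
the wave packet representation of $\bc_P$ and $\bc_S$, which remain of independent interest.

\bigskip
\bigskip

\noindent{\Large\bf References}

\medskip

\refitem Bozhkov, Y., Olver, P.J.~(2011).
Pohozhaev and Morawetz identities in elastostatics and elastodynamics.
{\it SIGMA} 7:055, 9 pp.

\refitem Brytik, V., de Hoop, M.V., Smith, H.F., Uhlmann, G.~(2011).
Decoupling of modes for the elastic wave equation in media of limited smoothness.
{\it Comm.~Partial Differential Equations} 36:1683--1693. arXiv:1009.0933.

\refitem Calder\'on, A.P.~(1965).
Commutators of singular integral operators.
{\it Proc.~Nat.~Acad.~Sci.~U.S.A.} 53:1092--1099.

\refitem Hunter, J.K., Ifrim, M., Tataru, D., Wong, T.K.~(2015).
Long time solutions for a Burgers--Hilbert equation via a modified energy method.
{\it Proc.~Amer.~Math.~Soc.} 143:3407--3412.

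\refitem Morawetz, C.S.~(1975).
{\it Notes on Time Decay and Scattering for Some Hyperbolic Problems}.
Regional Conference Series in Applied Mathematics 19. SIAM, Philadelphia.

\refitem Olver, P.J.~(1984).
Conservation laws in elasticity. II. Linear homogeneous isotropic elastostatics.
{\it Arch.~Rational Mech.~Anal.} 85:131--160. Errata, 102:385--387 (1988).

\refitem Rellich, F.~(1940).
Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral.
{\it Math.~Z.} 46:635--636.

\refitem Smith, H.F.~(1998).
A parametrix construction for wave equations with $C^{1,1}$ coefficients.
{\it Ann.~Inst.~Fourier (Grenoble)} 48:797--835.

\refitem Stefanov, P., Uhlmann, G., Vasy, A.~(2021).
The transmission problem in linear isotropic elasticity.
{\it Pure Appl.~Anal.} 3:109--161.

\refitem Taylor, M.~(1975).
Reflection of singularities of solutions to systems of differential equations.
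{\it Comm.~Pure Appl.~Math.} 28:457--478.

\end{document}
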